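\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROB}[THM]{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\mal}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\IA}{\mathrm{IA}}
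\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\grd}{\mathrm{gr}}
\newcommand{\coad}{\mathrm{coad}}
\newcommand{\coadbar}{\overline{\mathrm{coad}}}
\newcommand{\qo}{\mathrm{qo}}
\numberwithin{equation}{section}

\title[Polynomial representations of $\Out(F_n)$]{Polynomial representations of $\Out(F_n)$\\ and higher Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite-dimensional representations of $\Aut(F_n)$ and $\Out(F_n)$ whose composition factors are Schur modules with at most $n-2$ rows. Neither the degree nor the dimension is restricted. Each such representation is the value of a polynomial functor on free groups, twisted by the Fox Jacobian determinant. For $\Out(F_n)$, the functors that occur are exactly those on which conjugation by commutators is trivial; this class is strictly larger than that of outer functors. We deduce that these categories of representations do not depend on the rank, and that every such representation of $\Out(F_n)$ embeds in the higher Hochschild homology of a wedge of circles, with coefficients in a Koszul complex.

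\smallskip\noindent\textsc{Résumé.}
Nous classifions les représentations de dimension finie de $\Aut(F_n)$ et $\Out(F_n)$ dont les facteurs de composition sont des modules de Schur à au plus $n-2$ lignes. Elles proviennent de foncteurs polynomiaux, tordus par le jacobien de Fox. Celles de $\Out(F_n)$ se plongent dans l'homologie de Hochschild supérieure d'un bouquet de cercles.
\end{abstract}

\maketitle

\section{Introduction}

Pirashvili's higher Hochschild homology \cite{Pi} assigns groups $HH_*(Y;L)$ to a pointed space $Y$ and a $\Gamma$-module $L$. When $Y$ is a wedge of $n$ circles, these groups are representations of $\Aut(F_n)$, where $F_n$ is the free group of rank $n$. If the coefficients ignore the basepoint, they are representations of $\Out(F_n)$. In this way Turchin and Willwacher \cite{TW} found representations of $\Out(F_n)$ that do not factor through $\GL_n(\Z)$. Powell and Vespa \cite{PV} placed them in the category of polynomial \emph{outer functors} on the category $\gr$ of finitely-generated free groups. They identified one of the two families of \cite{TW}, up to duality, with the injective envelopes of the simple outer functors.

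A functor has much more structure than any one of its values, since all homomorphisms between free groups act on it. So it is not clear how much of the representation theory of $\Out(F_n)$ the functorial theory describes. For general linear groups the answer is Schur's: polynomial representations are the values of functors. We settle the corresponding question for free groups.

Let $H=H_1(F_n;\Q)$ and let $\Pi$ be $\Aut(F_n)$ or $\Out(F_n)$. For $r<n$, let $\PP_r(\Pi)$ be the category of finite-dimensional $\Q\Pi$-modules all of whose composition factors are Schur modules $\Sch_\lambda(H)$, with $\lambda$ having at most $r$ rows. We call these \emph{polynomial representations}. The condition concerns only the composition factors, and there is no bound on $|\lambda|$.

\begin{PROB}
Describe the categories $\PP_r(\Pi)$, and decide which of their objects arise from higher Hochschild homology.
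\end{PROB}

Outer functors do not suffice. Let $\F$ be the category of polynomial functors on $\gr$ of finite length. We call $X\in\F$ \emph{quasi-outer} if, for every $G$, conjugation $\ad(g)$ by each $g\in[G,G]$ acts trivially on $X(G)$. These functors form a full subcategory $\F^{\qo}$. A subscript $[r]$ will indicate that all composition factors have at most $r$ rows. Let
\[
\kappa:\Aut(F_n)\to F_n^{\mathrm{ab}}
\]
be the crossed homomorphism given by the determinant of the abelianized Fox Jacobian (Section \ref{sec:twist}). Our main result is the following.

\begin{THM}\label{THM:out}
Let $n\geq3$ and $r\leq n-2$. For $X\in\F^{\qo}$, the formula
\[
\phi\cdot z=X(\ad(g))^{-1/(n-1)}\,X(\phi)\,z,\qquad\text{where $g\in F_n$ lifts $\kappa(\phi)$,}
\]
defines an action of $\Out(F_n)$ on $X(F_n)$. This construction is an equivalence of categories
\[
\F^{\qo}_{[r]}\stackrel{\simeq}{\longrightarrow}\PP_r(\Out(F_n)).
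\]
\end{THM}

The root makes sense because $X(\ad(g))$ is unipotent. For an outer functor the twist is trivial.

\subsection{Automorphism groups}
We deduce Theorem \ref{THM:out} from a classification for $\Aut(F_n)$. Let $\A$ be the functor $G\mapsto G^{\mathrm{ab}}\otimes\Q$. Let $\M$ be the category of modules in $\F$ over the symmetric algebra on $\A$. An object is a pair $(X,\eps)$, where $\eps:\A\otimes X\to X$, $u\otimes z\mapsto\eps_uz$, is natural and the operators $\eps_u$ commute.

\begin{THM}\label{THM:aut}
Let $n\geq3$. The action $\phi\cdot z=\exp(\eps_{\kappa(\phi)})X(\phi)z$ on $X(F_n)$ defines a functor
\[
E:\M_{[r]}\longrightarrow\PP_r(\Aut(F_n)).
\]
It is an equivalence for $r\leq n-2$. For $r=n-1$ it is fully faithful, but not essentially surjective.
\end{THM}

\begin{COR}\label{COR}
Let $n\geq3$ and $r\leq n-2$.
\begin{enumerate}
\item Up to equivalence, $\PP_r(\Aut(F_n))$ and $\PP_r(\Out(F_n))$ do not depend on $n$.
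\item For $X\in\F_{[r]}$, the $\Aut(F_n)$-submodules of $X(F_n)$, for the untwisted action, correspond bijectively to the subfunctors of $X$.
\end{enumerate}
\end{COR}

Thus each object of $\PP_{n-2}(\Out(F_n))$ determines a representation of $\Out(F_N)$ for every $N\geq n$. By (2), the socle filtrations of functors computed in \cite{PV} are also those of the corresponding representations, once $n\geq r+2$.

\subsection{Higher Hochschild homology}
For $\lambda\vdash d$, let $\beta_dS_\lambda$ be the injective envelope of $\Sch_\lambda\circ\A$ in $\F$. Let $\omega$ and $\omega'$ denote passage to the largest outer and the largest quasi-outer subfunctor. Write $I_\lambda$ for $\omega'\beta_dS_\lambda(F_n)$, with the action of Theorem \ref{THM:out}.

For a finite-dimensional vector space $V$, let $A_V=\Q\oplus V$ be the square-zero extension, and let $K_V$ be the Koszul complex of $A_V$ on its generators. \emph{Weight} means polynomial degree in $V$.

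\begin{THM}\label{THM:hh}
The weight $d$ part of $HH_d(B(-);\LL(A_V,K_V))$ is isomorphic, naturally on $\gr$ and in $V$, to
\[
\bigoplus_{\lambda\vdash d}\omega'\beta_dS_\lambda\otimes\Sch_{\lambda^\dagger}(V).
\]
Moreover, for $n\geq3$:
\begin{enumerate}
\item every object of $\PP_{n-2}(\Out(F_n))$ embeds in a finite direct sum of representations $I_\lambda$;
\item if $|\lambda|\leq n-2$, then $I_\lambda$ is the injective envelope of $\Sch_\lambda(H)$ in this category;
\item if $|\lambda|\leq n-2$, the Turchin--Willwacher representation $\omega\beta_dS_\lambda(F_n)\subset I_\lambda$ is all of $I_\lambda$ if and only if $\lambda=(d)$.
\end{enumerate}
\end{THM}

We do not compute the multiplicities of the composition factors of $I_\lambda$, so we do not solve the multiplicity problem of \cite{TW}. Nor do we treat representations whose composition factors are arbitrary mixed tensors. Sharpness of the bound $n-2$ is proved only for $\Aut(F_n)$.

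\subsection{Other references}
\begin{enumerate}
\item The closest earlier work is the computation of the stable cohomology of $\Aut(F_n)$ with coefficients in $\Hom(H^{\otimes q},H^{\otimes p})$. Following a conjecture of Djament \cite{Dj} and work of Kawazumi and Vespa \cite{KV}, Lindell \cite{Li} showed that it is given by the groups $\Ext(\A^{\otimes q}\otimes\Lambda^j\A,\A^{\otimes p})$. The exterior algebra there is the Koszul dual of the symmetric algebra in Theorem \ref{THM:aut}. That result is stated for $n$ large relative to $p$ and $q$, and we do not use it.
\item Powell \cite{Po} identified polynomial functors with right modules over the Lie operad. We rely on this.
\item Katada \cite{Ka} used functors to find the submodule structure of certain $\Aut(F_n)$-modules of Jacobi diagrams, for $n$ large relative to the degree. Corollary \ref{COR} is a general statement of this kind.
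\item Passing to an associated graded object and studying its quadratic relations follows Hain's treatment of Torelli groups \cite{Ha}. Comparisons between the lower central series of $\IA_n$ and the Andreadakis filtration in high degree, such as \cite[\S4]{Ko}, need the rank to grow with the degree. We need only Pettet's theorem \cite{Pe} in degree two.
\item The use of the Jacobian determinant as a crossed homomorphism goes back to Morita \cite{Mo}; see also \cite{Kaw}.
\end{enumerate}

\medskip\noindent\textbf{Organization of the paper.}
Part \ref{part:fun} describes $\M$ by generators and relations and constructs $E$. Part \ref{part:rep} proves the classification. Its main point is that a quadratic relation in $\IA_n$ involves only two dual indices, so two spare rows allow it to be transported to every rank. Part \ref{part:hh} treats higher Hochschild homology.

\subsection{Notation and conventions}
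\begin{enumerate}
\item We work over $\Q$, and $n\geq3$. We fix a basis $x_1,\dots,x_n$ of $F_n$.
\item $\IA_n$ is the kernel of $\Aut(F_n)\to\GL_n(\Z)$, and $\gamma_k$ denotes the lower central series.
\item A \emph{Schur functor} is a finite direct sum of functors $\Sch_\lambda$, and $\lambda^\dagger$ is the conjugate partition.
\item $L_k(W)$ is the degree $k$ part of the free Lie algebra on $W$, and $\Der_k(W)=W^*\otimes L_{k+1}(W)$ is the space of derivations of degree $k$. For a basis vector $y$, we write $p\,\partial_y=y^*\otimes p$.
\end{enumerate}

\part{From functors to representations}\label{part:fun}

\section{Polynomial functors and Lie modules}

This section translates the category $\M$ into linear algebra.

\subsection{Natural families}

\begin{defn}
Let $P$ and $M$ be Schur functors. A family of maps $(W^*)^{\otimes k}\otimes P(W)\to M(W)$, for $W$ finite-dimensional, is \emph{$k$-natural} if it is adjoint to a natural transformation $P(W)\to W^{\otimes k}\otimes M(W)$.
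\end{defn}

\begin{lem}\label{lem:rows}
If $M$ has at most $n-k$ rows, every $\GL(H)$-equivariant map $(H^*)^{\otimes k}\otimes P(H)\to M(H)$ extends to a unique $k$-natural family.
\end{lem}

\begin{proof}
By Pieri's rule, $W\mapsto W^{\otimes k}\otimes M(W)$ has at most $n$ rows. The $\Sch_\lambda(H)$ with at most $n$ rows are absolutely simple and pairwise non-isomorphic, and the others vanish. Hence natural transformations into this functor are the same as $\GL(H)$-maps between the values at $H$.
\end{proof}

\begin{nota}
Write $M(W)=\bigoplus_dM[d]\otimes_{\mathfrak S_d}W^{\otimes d}$, with elements $m(w_1,\dots,w_d)$. A \emph{prebracket} $\delta$ on $M$ is a rule defining elements
\[
m(w_1,\dots,[u,v],\dots,w_d)\in M(W),
\]
with one bracket in any one position. We require the rule to be linear in $m$, multilinear and natural in the vectors, antisymmetric in $u,v$, and compatible with the action of $\mathfrak S_d$. For $D\in\Der_1(W)$ put
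\[
\delta(D)\,m(w_1,\dots,w_d)=\sum_i m(w_1,\dots,Dw_i,\dots,w_d).
\]
Define $\dv:\Der_1(W)\to W$ by $\dv(\xi\otimes[u,v])=\xi(v)u-\xi(u)v$.
\end{nota}

\begin{lem}\label{lem:theta}
The $1$-natural families $\theta:\Der_1(W)\otimes M(W)\to M(W)$ are exactly those of the form
\begin{equation}\label{eq:theta}
\theta(D)=\delta(D)+\eps_{\dv D},
\end{equation}
where $\delta$ is a prebracket and $\eps:W\otimes M(W)\to M(W)$ is natural. The pair $(\delta,\eps)$ is unique.
\end{lem}

\begin{proof}
A natural map $\Lambda^2W\otimes M(W)\to W\otimes M(W)$ is determined by its effect on $[u,v]\otimes m(w_1,\dots,w_d)$, where the $d+2$ vectors form a basis. The image is multilinear in these vectors. Decompose it according to the vector in the first tensor factor. The terms beginning with a vector $w_i$ constitute a prebracket. By antisymmetry, the other two terms have the form $v\otimes\eps_um(w)-u\otimes\eps_vm(w)$. Contracting with $\xi$ gives \eqref{eq:theta}.
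\end{proof}

\subsection{Lie modules}
Let $M$ be a right module over the Lie operad, of finite total dimension. For a Lie algebra $\mathfrak g$, let $M\langle\mathfrak g\rangle$ be the quotient of $M(\mathfrak g)$ identifying the formal brackets with those of $\mathfrak g$. Let $\mal(G)$ be the Mal'cev Lie algebra of $G/\gamma_cG$, where $c$ exceeds the arities occurring in $M$.

\begin{thm}[{\cite[Theorem 1]{Po}}]\label{thm:powell}
The assignment $M\mapsto M\langle\mal(-)\rangle$ is an equivalence from right Lie modules of finite total dimension to $\F$.
\end{thm}

The submodules $M_{\geq d}$ of arity at least $d$ filter this functor, with quotients $M_d\circ\A$, where $M_d$ is the homogeneous part of degree $d$.

\begin{prop}\label{prop:rel}
The category $\M$ is equivalent to that of triples $(M,\delta,\eps)$, as in Lemma \ref{lem:theta}, which satisfy the following relations. Here $z=m(w_1,\dots,w_d)$, and $w_1,\dots,w_d,a,b,c,e,y$ are distinct basis vectors.
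\begin{align}
&\delta([a,b]\partial_{w_i})\,\delta([c,e]\partial_{w_j})z=\delta([c,e]\partial_{w_j})\,\delta([a,b]\partial_{w_i})z\quad(i\neq j),\tag{R1}\\
&\textstyle\sum_{\text{cyclic in }a,b,c}\delta([a,b]\partial_y)\,\delta([y,c]\partial_{w_i})z=0,\tag{R2}\\
&\delta([b,c]\partial_{w_i})\,\eps_az=\eps_a\,\delta([b,c]\partial_{w_i})z,\tag{R3}\\
&\delta([b,c]\partial_a)\,\eps_az=0,\tag{R4}\\
&\eps_a\eps_bz=\eps_b\eps_az.\tag{R5}
\end{align}
\end{prop}

\begin{proof}
The Lie operad is generated by an antisymmetric bracket, subject to the Jacobi identity. Hence a right Lie module is a prebracket for which insertions in different positions commute (R1) and the Jacobi identity holds (R2).

Let $M'$ be the Schur functor $W\mapsto W\otimes M(W)$. Make it a right Lie module by letting brackets act as zero on the first factor and by $\delta$ on the second. Then $M'\langle\mathfrak g\rangle=\mathfrak g^{\mathrm{ab}}\otimes M\langle\mathfrak g\rangle$. So, if $M$ corresponds to $X$, then $M'$ corresponds to $\A\otimes X$. By Theorem \ref{thm:powell}, maps $\A\otimes X\to X$ are module maps $M'\to M$. These are the maps $\eps$ satisfying (R3) and (R4). Since the equivalence is faithful, commutativity translates into (R5).
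\end{proof}

\section{The Jacobian twist}\label{sec:twist}

This section constructs the functor $E$ and computes the action of $\IA_n$ on it to first order.

Let $R=\Z[F_n^{\mathrm{ab}}]$, and let $J$ be the augmentation ideal of $\Z F_n$. The module $\Omega=R\otimes_{\Z F_n}J$ is free on $dx_1,\dots,dx_n$, where $dg=1\otimes(g-1)$ and $d(gh)=dg+\bar g\,dh$. Each $\phi\in\Aut(F_n)$ acts semilinearly on $\Omega$. The units of $R$ are $\pm F_n^{\mathrm{ab}}$, so
\[
\phi(dx_1\wedge\dots\wedge dx_n)=\pm\kappa(\phi)\,dx_1\wedge\dots\wedge dx_n
\]
defines $\kappa(\phi)\in F_n^{\mathrm{ab}}$. In additive notation, $\kappa(\phi\psi)=\kappa(\phi)+\phi\,\kappa(\psi)$.

Let $\tau:\IA_n\to\Der_1(H)$ be the Johnson homomorphism, $\tau(\phi)(\bar x)=\phi(x)x^{-1}\bmod\gamma_3$.

\begin{lem}\label{lem:kappa}
On $\IA_n$ one has $\kappa=\dv\circ\tau$. In particular, $\kappa(\ad(g))=(n-1)\bar g$.
\end{lem}

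\begin{proof}
Both sides are homomorphisms, so it suffices to check on Magnus's generators. For $x_i\mapsto x_jx_ix_j^{-1}$, the element $dx_i$ is sent to $\bar x_j\,dx_i+(1-\bar x_i)\,dx_j$, and $\tau=[x_j,x_i]\partial_{x_i}$. Both sides equal $\bar x_j$. For $x_i\mapsto[x_j,x_k]x_i$, with $i,j,k$ distinct, both sides vanish. Finally, $\tau(\ad(g))=\sum_i[\bar g,x_i]\partial_{x_i}$ has divergence $(n-1)\bar g$.
\end{proof}

Let $(X,\eps)\in\M$ correspond to $(M,\delta,\eps)$. The operators $\eps_u$ raise the filtration by arity, so they are nilpotent. They commute, and naturality gives $X(\phi)\eps_u=\eps_{\phi u}X(\phi)$. Therefore
\[
\phi\longmapsto\exp(\eps_{\kappa(\phi)})\,X(\phi)
\]
is a representation of $\Aut(F_n)$ on $X(F_n)$. We denote it by $E(X,\eps)$.

\begin{prop}\label{prop:grE}
The representation $E(X,\eps)$ is filtered, with quotients $M_d(H)$. For $\phi\in\IA_n$, the map $M_d(H)\to M_{d+1}(H)$ induced by $\phi-1$ is $\delta(\tau\phi)+\eps_{\dv\,\tau\phi}$.
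\end{prop}

\begin{proof}
The first statement is clear. Modulo $\gamma_3$, the automorphism $\phi$ acts on $\mal(F_n)$ by $u\mapsto u+\tau(\phi)(\bar u)$. Hence $X(\phi)-1$ induces $\delta(\tau\phi)$. The exponential contributes $\eps_{\kappa(\phi)}$, and Lemma \ref{lem:kappa} applies.
\end{proof}

\part{From representations to functors}\label{part:rep}

We use the following three results, valid for $n\geq3$.
\begin{itemize}
\item[(A)] $H^1(\GL_n(\Z);N)=0$ for every rational representation $N$ of $\GL_n$ \cite[\S16]{BMS}, \cite{Ra}.
\item[(B)] The map $\tau$ identifies the abelianization of $\IA_n$ with the integral lattice of $\Der_1(H)$. This is due to Cohen--Pakianathan, Farb and Kawazumi; see \cite[Theorem 1.1]{Pe}.
\item[(C)] The group $\gamma_3\IA_n$ has finite index in the kernel of $\Aut(F_n)\to\Aut(F_n/\gamma_4F_n)$ \cite[Corollary 1.4]{Pe}.
\end{itemize}

\section{The associated graded of a polynomial representation}

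The purpose of this section is to show that an object of $\PP_{n-1}(\Aut(F_n))$ is determined by first order data.

The group $\SL_n(\Z)$ is Zariski dense in $\SL_n$. So the simple rational $\GL_n$-modules remain absolutely simple over $\GL_n(\Z)$. Two of them become isomorphic exactly when their highest weights differ by $(2k,\dots,2k)$ for some $k\in\Z$.

\begin{lem}\label{lem:ext}
Let $\rho$ and $\lambda$ have at most $n-1$ rows.
\begin{enumerate}
\item Every $\GL_n(\Z)$-map $\Der_1(H)\otimes\Sch_\rho(H)\to\Sch_\lambda(H)$ is $\GL(H)$-equivariant. It vanishes unless $|\lambda|=|\rho|+1$.
\item Restriction to $\IA_n$ embeds $\Ext^1_{\Aut(F_n)}(\Sch_\rho(H),\Sch_\lambda(H))$ in the space of these maps.
\end{enumerate}
\end{lem}

\begin{proof}
A highest weight $\mu$ of $\Der_1(H)\otimes\Sch_\rho(H)$ is the sum of $\rho$ and a weight of $\Der_1(H)$. Thus $|\mu|=|\rho|+1$ and $\mu_n\in\{-1,0,1\}$. As $\lambda_n=0$, an equality $\mu=\lambda+(2k,\dots,2k)$ forces $k=0$. This proves (1). Statement (2) follows from the inflation--restriction sequence, (A) and (B).
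\end{proof}

For $U\in\PP_{n-1}(\Aut(F_n))$, let $U^d$ be the largest submodule all of whose composition factors have degree at least $d$.

All factors of $U/U^d$ have degree less than $d$. Indeed, in a composition series of $U/U^d$, the first factor of degree at least $d$ would split off from the earlier ones by Lemma \ref{lem:ext}. This would contradict the maximality of $U^d$.

It follows that $\grd_dU=U^d/U^{d+1}$ is an exact functor of $U$. Its composition factors all have degree $d$, so it is semi-simple by Lemma \ref{lem:ext}. We can therefore write $\grd\,U=M(H)$, for a Schur functor $M$ with at most $n-1$ rows that depends functorially on $U$.

For $\phi\in\IA_n$, the operator $\phi-1$ induces maps $\grd_dU\to\grd_{d+1}U$ which are additive in $\phi$. By (B) and Lemma \ref{lem:ext}, they define a $\GL(H)$-map
\[
\theta_U:\Der_1(H)\otimes M(H)\to M(H).
\]

\begin{prop}\label{prop:rigid}
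The functor $U\mapsto(M,\theta_U)$ is fully faithful. That is, the maps $U\to U'$ correspond bijectively to the natural transformations $f:M\to M'$ such that $f\theta_U=\theta_{U'}f$.
\end{prop}

\begin{proof}
Faithfulness follows from the exactness of $\grd$. Given $f$, we construct maps $U^d\to U'^d$ inducing $f$, by descending induction on $d$.

Suppose that $h:U^{d+1}\to U'^{d+1}$ has been constructed. Let $e$ and $e'$ be the classes of $U^d$ and $U'^d$ as extensions of $\grd_dU$ by $U^{d+1}$, and of $\grd_dU'$ by $U'^{d+1}$. We must show that $h_*e=f^*e'$ in $\Ext^1(\grd_dU,U'^{d+1})$.

By Lemma \ref{lem:ext}, $\Ext^1(\grd_dU,U'^{d+2})=0$. Hence both maps
\[
\Ext^1(\grd_dU,U'^{d+1})\to\Ext^1(\grd_dU,\grd_{d+1}U')\to\Hom(\Der_1(H)\otimes\grd_dU,\grd_{d+1}U')
\]
are injective. The two classes map to $f\theta_U$ and $\theta_{U'}f$, which agree.
\end{proof}

\section{The quadratic relations}

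We now fix $U\in\PP_{n-2}(\Aut(F_n))$. By Lemmas \ref{lem:rows} and \ref{lem:theta}, $\theta_U$ extends to a $1$-natural family $\theta=\delta+\eps_{\dv}$. We show that $(M,\delta,\eps)$ is an object of $\M$. The first step moves the relations of $\IA_n$ to arbitrary rank.

\begin{prop}\label{prop:transport}
There is a $1$-natural family $\theta':\Der_2(W)\otimes M(W)\to M(W)$ such that, for all $W$ and all $D,D'\in\Der_1(W)$,
\begin{equation}\label{eq:quad}
[\theta(D),\theta(D')]=\theta'([D,D']).
\end{equation}
\end{prop}

\begin{proof}
First take $W=H$, and suppose that $\sum_i[D_i,D_i']=0$. We claim that $\sum_i[\theta(D_i),\theta(D'_i)]=0$.

After scaling, (B) allows us to write $D_i=\tau(\phi_i)$ and $D_i'=\tau(\phi_i')$. Put $\psi=\prod_i[\phi_i,\phi_i']$. The second Johnson homomorphism sends $\psi$ to $\sum_i[D_i,D_i']=0$, so $\psi$ acts trivially on $F_n/\gamma_4F_n$. By (C), $\psi^N\in\gamma_3\IA_n$ for some $N>0$. Since $\IA_n$ acts trivially on $\grd\,U$, it follows that $(\psi^N-1)U^d\subset U^{d+3}$. But $\psi^N-1$ induces $N\sum_i[\theta(D_i),\theta(D'_i)]$ from $\grd_dU$ to $\grd_{d+2}U$. This proves the claim.

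By complete reducibility, there is therefore a $\GL(H)$-map $\theta'$ satisfying \eqref{eq:quad} for $W=H$. Extend it to a $1$-natural family, using Lemma \ref{lem:rows}.

Now write $D=\xi\otimes p$ and $D'=\xi'\otimes p'$. The left side of \eqref{eq:quad} is a $2$-natural family, with dual variables $\xi$ and $\xi'$. So is the right side, since
\[
[D,D']=\xi'\otimes D(p')-\xi\otimes D'(p)
\]
and $D(p')$ is $1$-natural with dual variable $\xi$. The two families agree at $H$, and $M$ has at most $n-2$ rows. By Lemma \ref{lem:rows} they agree for every $W$.
\end{proof}

We may now use as many basis vectors as we wish.

\begin{prop}\label{prop:five}
The triple $(M,\delta,\eps)$ satisfies \textup{(R1)--(R5)}.
\end{prop}

\begin{proof}
Take $z$ and the basis vectors as in Proposition \ref{prop:rel}, together with two further basis vectors $y'$ and $y''$. Two facts follow directly from \eqref{eq:theta}.
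\begin{itemize}
\item If the basis vector $x$ does not occur in $p$, then $\theta(p\,\partial_x)=\delta(p\,\partial_x)$. This operator kills the elements not involving $x$.
\item On elements not involving $y$, the operator $\theta([a,y]\partial_y)$ acts as $\eps_a$.
\end{itemize}

Each of the pairs
\[
\big([a,b]\partial_{w_i},\,[c,e]\partial_{w_j}\big),\qquad
\big([b,c]\partial_{w_i},\,[a,y]\partial_y\big),\qquad
\big([a,y]\partial_y,\,[b,y']\partial_{y'}\big)
\]
consists of commuting derivations. Applying \eqref{eq:quad} to $z$ gives (R1), (R3) and (R5).

Next, $\big[[a,b]\partial_y,\,[y,c]\partial_{w_i}\big]=[[a,b],c]\partial_{w_i}$, and the cyclic sum of these derivations is zero. As $\theta([a,b]\partial_y)z=0$, this gives (R2).

Finally, $\big[[b,c]\partial_a,\,[a,y]\partial_y\big]=[[b,c],y]\partial_y$. Put $T_y(b,c)=\theta'([b,[c,y]]\partial_y)z$. By \eqref{eq:quad} and the Jacobi identity,
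\[
\delta([b,c]\partial_a)\,\eps_az=T_y(b,c)-T_y(c,b).
\]
Now consider the identity
\[
\big[[c,y]\partial_{y'},\,[b,y']\partial_y\big]=[b,[c,y]]\partial_y-[c,[b,y']]\partial_{y'}.
\]
Both derivations on the left kill $z$ under $\theta$, so $T_y(b,c)=T_{y'}(c,b)$. The same holds for any two of $y,y',y''$. Hence
\[
T_y(b,c)=T_{y'}(c,b)=T_{y''}(b,c)=T_y(c,b),
\]
which proves (R4).
\end{proof}

\section{The classification}

This section proves Theorems \ref{THM:aut} and \ref{THM:out} and Corollary \ref{COR}.

\subsection{Automorphism groups}

\begin{proof}[Proof of Theorem \ref{THM:aut}]
Let $r\leq n-1$. By Proposition \ref{prop:grE}, the pair attached to $E(X,\eps)$ in Proposition \ref{prop:rigid} is $(M,\delta+\eps_{\dv})$. By the uniqueness in Lemmas \ref{lem:rows} and \ref{lem:theta}, a natural transformation commutes with this operator at $H$ if and only if it commutes with $\delta$ and $\eps$. Propositions \ref{prop:rel} and \ref{prop:rigid} then show that $E$ is fully faithful.

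Let $r\leq n-2$ and $U\in\PP_r(\Aut(F_n))$. Proposition \ref{prop:five} provides an object of $\M_{[r]}$ whose image under $E$ has the same pair $(M,\theta_U)$ as $U$. By Proposition \ref{prop:rigid}, this image is isomorphic to $U$.

The failure for $r=n-1$ is shown in Example \ref{ex:sharp}.
\end{proof}

\begin{exam}\label{ex:sharp}
Let $J$ now denote the augmentation ideal of $\Q F_n$. Let $Z$ be the space of $1$-cocycles of $F_n$ with values in the left module $\Q F_n/J^3$. The group $\Aut(F_n)$ acts by $(\phi\zeta)(g)=\phi(\zeta(\phi^{-1}g))$. The powers of $J$ filter $Z$, with quotients $H^*\otimes H^{\otimes j}$ for $j=0,1,2$.

Divide $Z$ by the coboundaries and by the $H$-isotypical part of its submodule $H^*\otimes H^{\otimes2}$. Then tensor with $\det$, and call the result $U$. Its composition factors correspond to the partitions
\[
(1^{n-1}),\qquad(2,1^{n-2}),\qquad(3,1^{n-2}),\qquad(2,2,1^{n-3}).
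\]
So $U\in\PP_{n-1}(\Aut(F_n))$. The part of $\grd\,U$ of weight zero in $x_n$ is
\[
x_n^*\otimes\bigoplus_{j\leq2}\langle x_1,\dots,x_{n-1}\rangle^{\otimes j}\otimes\det.
\]
It is represented by the cocycles with $\zeta(x_i)=0$ for $i<n$ and $\zeta(x_n)$ in the image of $\Q F_{n-1}$. For $j<n$, the automorphism $x_n\mapsto x_jx_nx_j^{-1}$ preserves these cocycles, and multiplies $\zeta(x_n)$ on the left by $x_j^{-1}$.

Thus $\theta_U([x_j,x_n]\partial_{x_n})$ acts on this weight space as left multiplication by $-x_j$. The operators for $j=1$ and $j=2$ do not commute. For a representation in the image of $\M_{[n-1]}$ they would be $\eps_{x_1}$ and $\eps_{x_2}$, which do commute.
\end{exam}

\subsection{Outer automorphism groups}
Let $X$ be quasi-outer. The operators $X(\ad(g))$ are unipotent, because they are trivial on the composition factors, and they form an action of $G^{\mathrm{ab}}$. Hence $\nu_{\bar g}=\log X(\ad(g))$ defines a natural map $\nu:\A\otimes X\to X$, and $(X,\nu)\in\M$. Every morphism of quasi-outer functors commutes with $\nu$.

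\begin{prop}\label{prop:inner}
Let $(X,\eps)\in\M_{[n-1]}$. Inner automorphisms act trivially on $E(X,\eps)$ if and only if $X$ is quasi-outer and $\eps=-\nu/(n-1)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:kappa}, $\ad(g)$ acts as $\exp((n-1)\eps_{\bar g})X(\ad(g))$. So the condition is sufficient, with no restriction on the rows.

Conversely, suppose that inner automorphisms act trivially. By Proposition \ref{prop:grE}, for $u,w_1,\dots,w_d\in H$,
\[
\sum_im(w_1,\dots,[u,w_i],\dots,w_d)=-(n-1)\,\eps_um(w_1,\dots,w_d).
\]
Both sides are natural in the vectors. By Lemma \ref{lem:rows}, with $k=0$, the identity holds for every $W$. It therefore holds in $M\langle\mathfrak g\rangle$ for every Lie algebra $\mathfrak g$. It says that the inner derivation defined by $u\in\mathfrak g$ acts on $M\langle\mathfrak g\rangle$ as $-(n-1)\eps_{\bar u}$.

Take $\mathfrak g=\mal(G)$ and $u=\log g$. Exponentiating gives $X(\ad(g))=\exp(-(n-1)\eps_{\bar g})$ for all $G$ and $g$, as required.
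\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:out} and Corollary \ref{COR}]
The action in Theorem \ref{THM:out} is $E(X,-\nu/(n-1))$. The theorem follows by restricting the equivalence of Theorem \ref{THM:aut} to the full subcategories described in Proposition \ref{prop:inner}.

The categories $\M_{[r]}$ and $\F^{\qo}_{[r]}$ do not involve $n$, which gives Corollary \ref{COR}(1). For (2), note that the subobjects of $(X,0)$ in $\M$ are the subfunctors of $X$.
\end{proof}

\begin{exam}
A functor with only two non-zero polynomial layers is quasi-outer, since $\mathrm{IA}$-automorphisms act on it through an abelian group. Take $X=\mal/\gamma_3\mal$. Then $\phi$ acts by
\[
u\longmapsto\phi u-\tfrac1{n-1}[\kappa(\phi),\phi u].
\]
This is an extension of $H$ by $\Lambda^2H$ over $\Out(F_n)$, on which $x_1\mapsto[x_2,x_3]x_1$ acts non-trivially. No outer functor is a non-split extension of $\A$ by $\Lambda^2\A$ \cite[\S12]{PV}.

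For $n=3$ this representation has dimension six. So, contrary to a remark in \cite[\S12]{PV}, seven is not the least dimension of a representation of $\Out(F_3)$ that does not factor through $\GL_3(\Z)$.
\end{exam}

\begin{exam}
Put $\mal'=[\mal,\mal]$. The functor $\mal'/([\mal',\mal']+\gamma_{d+1}\mal)$ is quasi-outer. Its layers are the simple functors $\Sch_{(k,1)}\circ\A$, for $1\leq k<d$, and $\nu$ maps each layer onto the next. Hence, for each $n\geq4$, the category $\PP_2(\Out(F_n))$ contains uniserial objects of every length. By contrast, outer functors with these composition factors are semi-simple, because each $\Sch_{(k,1)}\circ\A$ is injective among polynomial outer functors \cite[\S12]{PV}.
\end{exam}

\part{Higher Hochschild homology}\label{part:hh}

\section{Coefficients in the Koszul complex}

This section proves Theorem \ref{THM:hh}.

\subsection{Recollections}
Let $\HH=T_{\mathrm{coalg}}(sV)$ be the tensor coalgebra on the suspension of $V$, with the shuffle product. Let $\Psi\HH$ be the exponential functor $F_k\mapsto\HH^{\otimes k}$. We use the following results from \cite[\S\S4, 7, 10, 12, 15, 16]{PV}.
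\begin{itemize}
\item[(i)] The functor $\beta_dS_\lambda$ is the injective envelope of $\Sch_\lambda\circ\A$ in $\F$. It has degree $d$.
\item[(ii)] One has $HH_*(B(-);\LL(A_V,\Q))\cong\Psi\HH$. Its weight $d$ part lies in homological degree $d$, and is $\bigoplus_{\lambda\vdash d}\beta_dS_\lambda\otimes\Sch_{\lambda^\dagger}(V)$.
\item[(iii)] The map $G\to G\star\Z$ given by conjugation by the new generator induces the coadjoint coaction $\coad:\Psi\HH\to\Psi\HH\otimes\HH$. Its component $\coadbar$ in $\Psi\HH\otimes sV$ has kernel $\omega\Psi\HH$. This component is the connecting map for the sequence of coefficient modules $0\to V\to A_V\to\Q\to0$.
\item[(iv)] One has $\beta_dS_{(d)}=\Sch_{(d)}\circ\A$. For $\lambda\neq(d)$, the map $\coadbar$ is non-zero on the degree $d-1$ layer of $\beta_dS_\lambda$.
\end{itemize}

Symmetry is understood below with Koszul signs. The symmetric tensors form a bicommutative sub-Hopf algebra $\mathbb S\subset\HH$, the free graded-commutative algebra on $sV$. The Koszul complex is the differential graded $A_V$-module $K_V=A_V\otimes\mathbb S$. Its differential is given by the component $\partial:\mathbb S\to sV\otimes\mathbb S$ of the coproduct. Higher Hochschild homology with coefficients in $\LL(A_V,K_V)$ is the homology of the total complex.

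\subsection{The functor $\omega'$}
Quasi-outer functors are closed under finite sums and subquotients. So the largest quasi-outer subfunctor $\omega'$ is well defined, and is right adjoint to $\F^{\qo}\subset\F$. We apply it to $\Psi\HH$ one weight at a time.

\begin{lem}\label{lem:omega}
One has $\omega'\Psi\HH=\coad^{-1}(\Psi\HH\otimes\mathbb S)$.
\end{lem}

\begin{proof}
The right side is a subfunctor, since $\coad$ is natural. Write $\coad(f)=\sum f_{(0)}\otimes f_{(1)}$. By (iii), $\ad(g)$ sends $f$ to $\sum f_{(0)}\cdot g_*(f_{(1)})$, where $g_*:\HH\to\Psi\HH(G)$ is induced by $g:\Z\to G$. The functor $\Psi\mathbb S$ factors through abelianization. So, for $g\in[G,G]$, the map $g_*$ restricts to the counit on $\mathbb S$. This shows that the right side is quasi-outer.

Conversely, let $f\in\Psi\HH(G)$ lie in a quasi-outer subfunctor, and consider $G\star\langle y_1,\dots,y_k\rangle$. Conjugating the image of $f$ by $y_1\cdots y_k$ gives $(1\otimes\Delta^{(k)})\coad(f)$, where $\Delta^{(k)}:\HH\to\HH^{\otimes k}$ is the iterated coproduct. Permuting the $y_i$ changes their product by an element of the commutator subgroup. Hence this tensor is symmetric in its last $k$ factors. Projecting $\HH^{\otimes k}$ to $(sV)^{\otimes k}$ shows that the length $k$ component of $\coad(f)$ is symmetric, for every $k$.
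\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:hh}]
There is an exact sequence of differential graded $A_V$-modules
\[
0\to V\otimes\mathbb S\to K_V\to\mathbb S\to0,
\]
whose outer terms have zero differential and trivial action of $V$. By (ii), in weight $d$ the higher Hochschild homology of the quotient lies in degree $d$, and that of the submodule in degree $d-1$. So the group that we want is the weight $d$ part of the kernel of the connecting map
\[
\Psi\HH\otimes\mathbb S\longrightarrow\Psi\HH\otimes sV\otimes\mathbb S.
\]
The total differential is the sum of the simplicial and the internal differentials. By (iii), the connecting map is therefore the sum of $\coadbar\otimes1$ and $1\otimes\partial$, up to signs depending only on the bidegree.

Write an element of weight $d$ as $\sum_kf_k$, with $f_k\in\Psi\HH\otimes\mathbb S^k$. It is in the kernel when
\[
(1\otimes\partial)f_{k+1}=\pm(\coadbar\otimes1)f_k\qquad\text{for all }k\geq0.
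\]
View $\mathbb S^k$ inside $(sV)^{\otimes k}$, so that $\partial$ is deconcatenation of the first letter. The equations then say that $f_k$ is, up to sign, the $k$-fold iterate of $\coadbar$ on $f_0$. As $\coad$ is a coaction, this iterate is the length $k$ component of $\coad(f_0)$.

Thus $\sum_kf_k\mapsto f_0$ identifies the kernel with $\coad^{-1}(\Psi\HH\otimes\mathbb S)$. Lemma \ref{lem:omega} and (ii) give the first assertion.

By (i) and adjunction, $\omega'\beta_dS_\lambda$ is the injective envelope of $\Sch_\lambda\circ\A$ in $\F^{\qo}$. So every quasi-outer functor embeds in a finite sum of these. Evaluating on $F_n$ and applying Theorem \ref{THM:out} gives (1). If $d\leq n-2$, all composition factors of $\omega'\beta_dS_\lambda$ have at most $n-2$ rows, and (2) follows.

For (3), the subfunctor of $\beta_dS_\lambda$ made of the layers of degrees $d$ and $d-1$ is quasi-outer. By (iii) and (iv), it is not outer when $\lambda\neq(d)$. When $\lambda=(d)$, the functor $\beta_dS_\lambda$ is simple and outer.
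\end{proof}

\begin{exam}
The maps $\coadbar:\beta_dS_{(1^d)}\to\beta_{d-1}S_{(1^{d-1})}$ form a complex \cite[\S12]{PV}. By Lemma \ref{lem:omega}, the whole of $\beta_dS_{(1^d)}$ is quasi-outer. By (ii) with $V=\Q$, this functor is the \emph{pointed} higher Hochschild homology $HH_d(B(-);\LL(A_\Q,\Q))$ of the dual numbers.

After the Jacobian twist, its value on $F_n$ is therefore a representation of $\Out(F_n)$. For $d\leq n-2$, it is the injective envelope of $\Lambda^dH$ in $\PP_{n-2}(\Out(F_n))$.
\end{exam}

\end{document}
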